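# Exact large deviation rates for singular-hyperbolic attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Araújo, Souza and Trindade proved that the volume of deviation sets near a singular-hyperbolic attracting set decays at some exponential rate. We prove a full large deviation principle, with matching upper and lower bounds and an identified rate function. It applies to $C^1$-generic sectional-hyperbolic attractors in every dimension, and to Lorenz-type attractors with slowly recurrent separatrices. In an explicit family of geometric Lorenz flows, the principle holds with one rate function for almost every parameter, holds with a different one for a residual set of parameters, and fails for a dense set.

## 1. Introduction

### 1.1 Setting

Let $X$ be a $C^1$ vector field on a closed Riemannian manifold $M$, with flow $\phi^t$. Let $U$ be open and forward invariant, with $\Lambda=\bigcap_{t\ge0}\phi^t(\overline U)\subset U$. We always assume that the attracting set $\Lambda$ is *sectional-hyperbolic*. This means that its singularities are hyperbolic and that there is a dominated splitting $T_\Lambda M=E^s\oplus E^{cu}$, where $E^s$ is uniformly contracted and area is uniformly expanded on all 2-planes in $E^{cu}$. Put $k=\dim E^{cu}\ge2$. The case $k=2$ is called *singular-hyperbolic*. Recall that $X\in E^{cu}$ on $\Lambda$.

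Let $\mathcal P$ be the compact space of probability measures on $M$, and $\mathcal M$ the set of invariant ones supported on $\Lambda$. An invariant measure on $\Lambda$ is *regular* if it gives no mass to singularities. Write $h(\mu)$ for the entropy of $\phi^1$ and $\chi^+(\mu)$ for the integral of the sum of the positive Lyapunov exponents. Set
$$J(\mu)=\int\log|\det D\phi^1|_{E^{cu}}|\,d\mu,\qquad I=J-h,\qquad R=\chi^+-h .$$
These functionals extend additively and homogeneously to finite invariant measures. We put $I=R=\infty$ on $\mathcal P\setminus\mathcal M$, and $\mathbb E=\{I=0\}$.

For a regular measure the exponents along $E^{cu}$ are nonnegative, so $I=R\ge0$ by Ruelle's inequality. At a singularity $\sigma$ we have $0<I(\delta_\sigma)\le R(\delta_\sigma)$, and the second inequality is strict if $E^{cu}_\sigma$ has a contracting direction. In particular, all measures in $\mathbb E$ are regular.

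Let $e_T(x)=\frac1T\int_0^T\delta_{\phi^tx}\,dt$. Define the local rates $\underline I\le\overline I$ by
$$\underline I(\mu)=-\inf_{G}\limsup_{T\to\infty}\tfrac1T\log \mathrm{Leb}\{x\in U:e_T(x)\in G\},$$
and by the same formula with $\liminf$ for $\overline I$. Here $G$ runs over the neighbourhoods of $\mu$. Both functions are lower semicontinuous. If both equal $\mathcal I$, compactness gives the *large deviation principle* (LDP) with rate function $\mathcal I$: for each Borel set $\mathcal B\subset\mathcal P$, every limit point of $\frac1T\log\mathrm{Leb}\{x\in U:e_T(x)\in\mathcal B\}$ lies between $-\inf_{\operatorname{int}\mathcal B}\mathcal I$ and $-\inf_{\overline{\mathcal B}}\mathcal I$.

### 1.2 Previous results

For a continuous function $\psi$, put
$$\mathcal K_\varepsilon=\{\nu\in\mathcal P:\ \inf_{\mu\in\mathbb E}|\nu(\psi)-\mu(\psi)|\ge\varepsilon\}.$$
Extending [A], Araújo, Souza and Trindade [AST, Theorem A] proved, for $C^2$ fields with $k=2$, that
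$$\limsup_{T\to\infty}\tfrac1T\log\mathrm{Leb}\{x\in U:e_T(x)\in\mathcal K_\varepsilon\}<0\qquad(\varepsilon>0).\tag{1.1}$$
Crovisier, Yang and Zhang [CYZ, Theorem J] obtained such a bound for $C^1$ fields in any dimension, when the SRB measure is unique. Shi, Tian, Varandas and Wang [STVW] proved level-2 bounds for weak Gibbs reference measures on generic attractors. Their bounds give an LDP under the further assumption that the reference measure is Gibbs.

Matching bounds for volume are classical in the uniformly hyperbolic case [Ki, Y]. Chung, Rivera-Letelier and Takahasi [CRT] proved the LDP for all topologically exact smooth interval maps with non-flat critical points, with rate function the lower semicontinuous envelope of exponent minus entropy. Takahasi and Tsujii [TT] found a bimodal map without an LDP. To our knowledge, the LDP for volume had been neither proved nor disproved for any Lorenz attractor.

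### 1.3 Results

The first theorem needs no further hypothesis.

**Theorem A.**

1. $\underline I\ge I$. Hence $\mathbb E\ne\emptyset$, and the left side of (1.1) is at most $-\inf_{\mathcal K_\varepsilon}I<0$.
2. $\underline I(\mu)=\overline I(\mu)=I(\mu)$ for every regular ergodic $\mu$.
3. If $\psi\in C(M)$ and $\max_\Lambda\psi-\min_\Lambda\psi<J(\delta_\sigma)$ for all singularities $\sigma\in\Lambda$, then
$$\lim_{T\to\infty}\frac1T\log\int_U e^{\int_0^T\psi(\phi^tx)dt}\,d\mathrm{Leb}(x)=\max_{\mu\in\mathcal M}\big(\mu(\psi)-I(\mu)\big).$$

Part 1 follows the method of [CYZ], and we include it as a tool. Our main results are Theorems B and C. Consider the following irreducibility condition.

- **(H)** $\Lambda$ is a homoclinic class, and any two of its periodic orbits are homoclinically related.

We distinguish two types of singularity $\sigma\in\Lambda$.

- **(P)** $\delta_\sigma$ is a limit of regular measures, for instance periodic ones.
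- **(S)** $k=2$, the exponents on $E^{cu}_\sigma$ are $-\kappa_\sigma<0<\lambda_\sigma$, and $W^s(\sigma)$ meets the unstable manifold of a periodic orbit of $\Lambda$. Moreover, the set $V_\sigma$ of limit points of $e_T(q)$ as $T\to\infty$, for $q\in W^u(\sigma)\setminus\{\sigma\}$, consists of regular measures.

**Theorem B.** Assume (H). Then $\underline I=\overline I=I$ at every regular measure. If in addition each singularity is of type (P) or (S), then the LDP holds with rate function
$$\mathcal I(\mu)=\sup_{G}\ \inf\{R(\nu):\nu\in G\cap\mathcal M,\ \nu\text{ charges at most one singularity}\},$$
where $G$ runs over the neighbourhoods of $\mu$. In particular:

(a) If all singularities are of type (P), then $\mathcal I=I$.

(b) Suppose there is just one singularity $\sigma$, and it is of type (S). Let $\widehat V$ be the closed convex cone generated by $V_\sigma$. Then for $\mu\in\mathcal M$,
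$$\mathcal I(\mu)=R(\mu)-\max\{R(\nu):\nu\in\widehat V,\ \nu\le\mu,\ J(\nu)\le\kappa_\sigma\mu(\{\sigma\})\}.$$
If $V_\sigma\subset\mathbb E$, this gives $\mathcal I=R$.

When the LDP holds, the $\limsup$ in (1.1) is a limit equal to $-\inf_{\mathcal K_\varepsilon}\mathcal I$, except possibly at the countably many jumps of this monotone function of $\varepsilon$.

For transitive $\Lambda$, condition (H) holds $C^1$-openly and densely [CY, Theorem B], and (P) holds $C^1$-generically [STW; STVW, §4]. So *for $C^1$-generic $X$, every sectional-hyperbolic attractor satisfies the LDP with rate function $I$.*

Now fix $\alpha\in(3/4,1)$ and a compact interval $A\subset(3/(2\alpha),2)$. Let $(X_a)_{a\in A}$ be a $C^1$-continuous family of smooth geometric Lorenz flows given by the usual construction [AP, §3.3], with exponents $-\alpha$ and $1$ on $E^{cu}_\sigma$ and with Lorenz map
$$f_a(x)=\operatorname{sgn}(x)\,(a|x|^\alpha-1),\qquad x\in[-1,1]\setminus\{0\}.$$

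**Theorem C.**

1. For Lebesgue almost every $a$, the LDP holds with rate function $R=\chi^+-h$.
2. For a residual set of $a$, it holds with rate function $I=J-h$.
3. For a dense set of $a$, it holds with no rate function. It already fails for the time averages of one smooth observable.

The two rate functions differ, since $R(\delta_\sigma)=1$ and $I(\delta_\sigma)=1-\alpha$. Part 3 shows that the hypothesis on singularities in Theorem B cannot be dropped. We do not claim that it is necessary.

### 1.4 Quoted results

Besides standard hyperbolic and ergodic theory, the proofs use three facts.

- **(F1)** [PYY, Theorem A] $\Lambda$ is entropy expansive, so $h$ is upper semicontinuous on $\mathcal M$. Hence $I$ is lower semicontinuous and $\mathbb E$ is compact.
- **(F2)** [STVW, Proposition 4.12] Under (H), each regular $\mu\in\mathcal M$ is a limit of ergodic measures $\mu_n$ on hyperbolic basic sets without singularities, with $\liminf h(\mu_n)\ge h(\mu)$.
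- **(F3)** [AP, Theorem 6.8; STVW, §2.1] Geometric Lorenz attractors with $f'>\sqrt2$ satisfy (H).

## 2. Volume estimates and proof of Theorem A

The letters $C,c$ denote positive constants. By domination, $\{E^{cu}_x:x\in\Lambda\}$ is an attracting set for the induced flow on $k$-planes. Fix a small forward invariant open neighbourhood $\mathcal C$ of it. A *cu-manifold* is an immersed $C^1$ manifold whose tangent planes lie in $\mathcal C$. A *cu-disk of radius $r$ centred at $x$* is a cu-manifold which, in the exponential chart at $x$, is a graph over the $r$-ball of its tangent plane at $x$. Radii are always below a fixed small constant. If no path of length $2r$ from $x$ reaches the boundary of a cu-manifold, then the manifold contains such a disk.

Extend $\log|\det D\phi^1|_{E^{cu}}|$ to a function $j\in C(M)$, and put $J(\nu)=\nu(j)$ for all measures $\nu$. There is $\theta>0$ such that, uniformly over planes $P\in\mathcal C$ with base point $x$,
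$$\log|\det D\phi^T|_P|=TJ(e_T(x))+o(T),\tag{2.1}$$
$$|D\phi^tv\wedge D\phi^tv'|\ge ce^{\theta t}|v\wedge v'|\qquad(v,v'\in P,\ t\ge0).\tag{2.2}$$
Fix $L\ge\max(\theta,\sup\|\nabla X\|)$.

Replacing $U$ by $\phi^{t_0}U$ changes no exponential rate. We may therefore assume that $\overline U$ is covered by finitely many sets smoothly foliated by cu-disks. We write $B_T(x,\delta)$ for the set of $y$ with $d(\phi^ty,\phi^tx)<\delta$ for all $t\in[0,T]$.

**Lemma 2.1.** There is $\delta_0>0$ such that the following holds for every cu-disk $D$, of radius $r$ and centre $x$.

(a) If the orbits of the points of $Y\subset D$ are pairwise $\delta_0$-close on $[0,T]$, then all chords of $\phi^TY$ lie in a narrow cone about $E^{cu}$. In particular, $\phi^TY$ has $k$-volume at most $C$.

(b) Suppose $\|D\phi^{-t}|_{T_{\phi^Ty}\phi^TD}\|\le K$ for all $t\in[0,T]$ and $y\in D\cap B_T(x,r)$. Then $\phi^T(D\cap B_T(x,r))$ contains a cu-disk of radius $cr/K$ centred at $\phi^Tx$.

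*Proof.* (a) The chords of $D$ lie in a narrow cone. This cone field is strictly invariant under some $D\phi^{t_0}$, so it is also invariant under the action of $\phi^{t_0}$ on short chords in exponential charts. Iterating shows that $\phi^TY$ lies in a Lipschitz graph of bounded diameter.

(b) A path in $\phi^TD$ from $\phi^Tx$ of length less than $r/(2K)$ has all its backward images of length less than $r/2$, as long as its preimage stays in $D\cap B_T(x,r)$. So the preimage can reach neither $\partial D$ nor $\partial B_T(x,r)$. ∎

The next lemma counts orbits on a prescribed set of times.

**Lemma 2.2.** Let $\nu$ be a finite invariant measure and let $\delta,\varepsilon>0$. There are a neighbourhood $G$ of $\nu$ and $\eta>0$ with the following property for large $T$. If $F\subset[0,T]$ is a union of at most $\eta T$ intervals, then the orbits with $\frac1T\int_F\delta_{\phi^ty}dt\in G$ split into at most $e^{T(h(\nu)+\varepsilon)}$ classes, and orbits in one class are $\delta$-close at all times in $F$. The same holds for the orbits of all vector fields near $X$, taken together.

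*Proof.* Take a fine partition $\xi$ of $M$ with $\nu$-null boundaries, and put $\zeta=\bigvee_{0\le i<N}\phi^{-i}\xi$. Orbits starting in one atom of $\zeta$ are $\delta$-close on $[0,N]$, even if they belong to different fields near $X$.

For large $N$ there is a positive probability vector $(p_Z)_{Z\in\zeta}$ with
$$\int-\log p_{\zeta(y)}\,d\nu(y)<N(h(\nu)+\varepsilon/4).$$
The integrand is bounded and $\nu$-a.e. continuous, so it has a continuous majorant $g$ obeying the same bound. Let $G=\{\nu':\nu'(g)<N(h(\nu)+\varepsilon/4)\}$.

Approximate $\int_Fg(\phi^ty)dt$ by a Riemann sum of mesh $N/m$, with $m$ large and fixed. On one of the $m$ sets $F\cap(iN/m+N\mathbb Z)$, the sum of $g(\phi^ty)$ is then at most $T(h(\nu)+\varepsilon/2)$. Record $i$ and the atoms visited at these times. The product of the weights $p_Z$ of these atoms is at least $e^{-T(h(\nu)+\varepsilon/2)}$, so there are at most $me^{T(h(\nu)+\varepsilon/2)}$ records.

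Record also the atom visited at the left endpoint of each interval of $F$. This costs a factor $(\#\zeta)^{\eta T}$, which is harmless for small $\eta$. Every time in $F$ is at most $N$ later than a recorded time. ∎

**Proposition 2.3.** If $\mathcal K\subset\mathcal P$ is closed and $\gamma<\inf_{\mathcal K}I$, then $\mathrm{Leb}_D\{e_T\in\mathcal K\}\le e^{-\gamma T}$ for large $T$, uniformly over cu-disks $D$.

*Proof.* A measure outside $\mathcal M$ has a neighbourhood that $e_T$ avoids for large $T$. For $\mu\in\mathcal M$, apply Lemma 2.2 with $F=[0,T]$ and $\delta=\delta_0$, and shrink $G$ so that $J>J(\mu)-\varepsilon$ on it. By Lemma 2.1(a) and (2.1), each class meets $D$ in volume at most $e^{-T(J(\mu)-2\varepsilon)}$. Thus $\mathrm{Leb}_D\{e_T\in G\}\le e^{-T(I(\mu)-3\varepsilon)}$. Cover $\mathcal K$ by finitely many such neighbourhoods. ∎

**Proposition 2.4.** Let $\mu$ be regular and ergodic, $G$ a neighbourhood of $\mu$, and $\varepsilon>0$. The following holds for large $T$. If a Borel set $Z$ meets every cu-disk of radius $e^{-\varepsilon T}$ in volume at least $v$, then
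$$\mathrm{Leb}\{y\in U:e_T(y)\in G,\ \phi^Ty\in Z\}\ge v\,e^{-T(I(\mu)+3\varepsilon)}.$$

*Proof.* Put $b_N(P)=\log^+\|(D\phi^N|_P)^{-1}\|$. The exponents of $\mu$ along $E^{cu}$ are nonnegative, so $\int b_N(E^{cu})d\mu<\varepsilon N/4$ for some $N$. Shrink $G$ so that $J<J(\mu)+\varepsilon$ on $G$, and so that
$$\int_0^Tb_N(D\phi^tP)\,dt\le\varepsilon NT/2$$
whenever $T$ is large and $P\in\mathcal C$ is based at a point with $e_T\in G$. The sum of $b_N(D\phi^tP)$ over some progression $(t_0+N\mathbb Z)\cap[0,T]$ is then at most $\varepsilon T/2$. Hence
$$\|D\phi^{-t}|_{D\phi^TP}\|\le C_Ne^{\varepsilon T/2}\qquad(0\le t\le T).\tag{2.3}$$

By the ergodic theorem and Katok's entropy formula [Ka], for small $\delta$ and large $T$ there are at least $e^{T(h(\mu)-\varepsilon)}$ disjoint balls $B_T(x,2\delta)$, with $x\in\Lambda$, on which $e_T\in G$.

For each such $x$, the set $W^{ss}_{loc}(x)\cap B_T(x,\delta)$ contains a disk of size independent of $T$. Through each point $y$ of this disk take the flat cu-disk $D_y$ of radius about $\delta$, parallel to $E^{cu}_x$ in a chart. By (2.3) and Lemma 2.1(b), $\phi^T(D_y\cap B_T(y,\delta))$ contains a cu-disk of radius $e^{-\varepsilon T}$. Pull back its intersection with $Z$ using (2.1), integrate over $y$, and sum over $x$. ∎

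*Proof of Theorem A.* Proposition 2.3 and Fubini give $\underline I\ge I$. Taking $\mathcal K=\mathcal P$ gives $\inf I=0$, and (F1) gives the rest of part 1. Part 2 follows from Proposition 2.4 with $Z=M$.

In part 3, the upper bound follows from part 1 by a finite cover of $\mathcal P$. The affine upper semicontinuous function $\mu(\psi)-I(\mu)$ attains its maximum on $\mathcal M$ at an ergodic measure. Since $\mathbb E\neq\emptyset$, this maximum is at least $\min_\Lambda\psi>\psi(\sigma)-I(\delta_\sigma)$. So the maximizer is regular, and part 2 gives the lower bound. ∎

## 3. Small disks grow in logarithmic time

Growth of cu-disks without a time bound was proved in [CY, §4]. To get a time bound we use Liao's rescaling by the flow speed (see [GY]) and hyperbolic times in the spirit of [ABV].

**Lemma 3.1.** For each $w_0>0$ there are $c>0$ and a neighbourhood $\mathcal C'\subset\mathcal C$ of $\{E^{cu}_x\}$ with the following property. Let $D$ be a cu-disk of radius $r$ and centre $x$, with tangent planes in $\mathcal C'$ and $|X(x)|\ge w_0$. Let $T\geq1$ and $0<w\le1$, and suppose that
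$$|X(\phi^tx)|\ge we^{-\theta(T-t)/4}\qquad(0\le t\le T).$$
Suppose also that $D\phi^T$ expands 2-dimensional area by at least $\mathcal J$ inside all planes of $\mathcal C$ based on $D$. Then $\phi^{[T-1,T+1]}D$ contains a cu-disk of radius $c\min(w^2,r\mathcal J)$.

*Proof.* Take a $(k-1)$-disk $\Sigma\subset D$ through $x$, of radius comparable to $r$ and almost orthogonal to $X(x)$. Since $X\in E^{cu}$ on $\Lambda$, the set $S=\phi^{(-\tau,\tau)}\Sigma$ is a cu-manifold provided $\mathcal C'$, $\Sigma$ and $\tau$ are small in terms of $w_0$. The field $X$ is tangent to $S$.

Use the metric $|v|_*=|v|/|X|$, in which $\log|X|$ is $L$-Lipschitz. Let $\omega$ be a path in $\phi^TS$ of ordinary length $\ell$, starting at $\phi^Tx$. Put $\omega_t=\phi^{t-T}\omega$.

Suppose for now that every $\omega_t$, $0\le t\le T$, has $*$-length at most 1. Then $|X|\ge e^{-L}we^{-\theta(T-t)/4}$ on $\omega_t$. For $v$ tangent to $\omega$, put
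$$v_t=D\phi^{t-T}v,\qquad n(t)=\frac{|v_t\wedge X|}{|X|^2},\qquad p(t)=\frac{\langle v_t,X\rangle}{|X|^2}.$$
By (2.2), $n(t)\le Cw^{-2}e^{-\theta(T-t)/2}|v|$. Let $v_t^\perp$ be the component of $v_t$ orthogonal to $X$. The variational equation gives
$$p'(t)=\frac{\langle(\nabla X+\nabla X^*)v_t^\perp,X\rangle}{|X|^2},\qquad\text{so}\qquad |p'|\le2Ln.$$
Also $|p(T)|\le C|v|/w$. Therefore $|v_t|_*\le Cw^{-2}|v|$ for all $t$, and every $\omega_t$ has $*$-length at most $C\ell/w^2$. By continuity along initial subpaths, the supposition holds whenever $\ell\le cw^2$.

In the flow-box coordinates $(-\tau,\tau)\times\Sigma$, the path $\omega_0$ moves by at most $C\ell/w^2$ in the first factor. It moves by at most $C\ell/\mathcal J$ in the second, because $|v_0\wedge X|\le C|v|/\mathcal J$. So if $\ell\le c\min(w^2,r\mathcal J)$, it does not reach $\partial S$. ∎

**Proposition 3.2.** There are $\rho,C_1>0$ with the following property. If $D$ is a cu-disk of sufficiently small radius $r$ and $n=C_1|\log r|$, then $\phi^{[n/2,n+1]}D$ contains a cu-disk of radius $\rho$.

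*Proof.* Let $\eta=\theta/(4L)\le1/4$. The set $\mathbb E$ is compact and consists of regular measures. By Dini's theorem there is a continuous $b:M\to[0,1]$, equal to 1 on an open neighbourhood $O$ of the singularities of $\Lambda$, with $\mu(b)<\eta/4$ on $\mathbb E$. Let $w_0\in(0,1]$ be a lower bound for $|X|$ at the base points of $\mathcal C$ outside $O$.

Apply Proposition 2.3 to $\{\mu:\mu(b)\ge\eta/4\}$. If $C_1$ is large, the resulting bound at time $n$ is smaller than the volume of the half-disk of $D$. So this half-disk contains a point $x$ with $\int_0^nb(\phi^tx)dt<\eta n/4$.

Choose $t_1\in[\eta n/4,\eta n/2]$ with $\phi^{t_1}x\notin O$. Let $t_2$ minimize $\int_0^t(b(\phi^ux)-\eta)du$ over $t\in[0,n]$. The minimum is less than $-3\eta n/4$, so $t_2\ge3n/4$.

For $t<t_2$, the orbit spends time at most $\eta(t_2-t)$ in $O$ during $[t,t_2]$. It is therefore outside $O$ at some time in $[t,t+\eta(t_2-t)]$. This gives
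$$|X(\phi^tx)|\ge w_0e^{-L\eta(t_2-t)}=w_0e^{-\theta(t_2-t)/4}.$$

The set $\phi^{t_1}D$ contains a cu-disk of radius $cre^{-Lt_1}\ge cre^{-\theta n/8}$ centred at $\phi^{t_1}x$. Its tangent planes lie in $\mathcal C'$ if $r$ is small. Apply Lemma 3.1 to it, with $T=t_2-t_1\ge n/2$, $w=w_0$ and $\mathcal J=ce^{\theta n/2}$. For large $C_1$ we have $re^{3\theta n/8}\ge1$, which proves the proposition. ∎

## 4. Singularities of type (S)

In this section assume (H), and let $\sigma$ be of type (S). Write $\lambda=\lambda_\sigma$ and $\kappa=\kappa_\sigma$.

Take a small closed box $Q_\sigma$, the product of an unstable interval and a stable ball in an adapted norm. Orbits leave it transversally through two faces. Each face contains one *exit point* $q\in W^u_{loc}(\sigma)$. The exit time $s(y)$ is finite and continuous on $Q_\sigma\setminus W^s_{loc}(\sigma)$.

An orbit segment in the doubled box spends all but a bounded time in any given neighbourhood of $\sigma$. Straighten the local invariant manifolds by a $C^1$ chart and compare $\phi^1$ with its derivative at $\sigma$. This gives the standard estimates
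$$d(y,W^s_{loc}(\sigma))=e^{-\lambda s+o(s)},\qquad d(\phi^sy,q)\le e^{-\kappa s+o(s)},\tag{4.1}$$
uniformly as $s=s(y)\to\infty$. Here $q$ is the exit point on the side of $y$.

**Lemma 4.1.** There is $\rho_1>0$ such that, for each cu-disk $D$ of small radius $r$, the set $\phi^{[0,C|\log r|]}D$ contains an *entrance disk*. By this we mean a cu-disk of radius $\rho_1$ inside $Q_\sigma$, centred on $W^s_{loc}(\sigma)$.

*Proof.* Let $\gamma$ be a periodic orbit with $W^u(\gamma)\cap W^s(\sigma)\ne\emptyset$. The intersection is transverse, because $TW^u(\gamma)=E^{cu}$ and $TW^s(\sigma)\supset E^s$. By the inclination lemma, $W^s(\sigma)$ accumulates on $W^s(\gamma)$ in the $C^1$ sense.

By (H), $W^s(\gamma)\cap\Lambda$ is dense in $\Lambda$. Choose a sufficiently dense finite subset $\{y_i\}$ of it. Every cu-disk of radius $\rho$ centred close to $\Lambda$ then meets one of the disks $W^{ss}_{loc}(y_i)\subset W^s(\gamma)$, and also meets every disk sufficiently $C^1$-close to that one. So it meets a fixed compact part of $W^s(\sigma)$, and after a bounded time its image contains an entrance disk. Now apply Proposition 3.2. ∎

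For an exit point $q$, put $\Gamma(r)=\int_0^rj(\phi^tq)dt$. By area expansion, $\Gamma(r)\asymp r$ for large $r$, and $\Gamma(t)\le\Gamma(r)+C$ for $t\le r$.

**Lemma 4.2.** (a) $\min_{0\le t\le r}|X(\phi^tq)|\ge e^{-o(r)}$.

(b) Let $\varepsilon>0$ and let $r$ be large. If $d(y,q)\le e^{-\Gamma(r)-2\varepsilon r}$, then $d(\phi^ty,\phi^tq)\le e^{-\varepsilon r}$ for $0\le t\le r$.

*Proof.* (a) Suppose that $|X(\phi^tq)|\le e^{-\varepsilon t}$ for some small $\varepsilon>0$ and arbitrarily large $t$. Then $|X|\le e^{-\varepsilon t/2}$ during the preceding time interval of length $\varepsilon t/(2L)$. Some measure in $V_\sigma$ would then charge a singularity, contrary to (S).

(b) Each $\nu\in V_\sigma$ is regular and $k=2$, so its integrated top exponent is $J(\nu)$. Thus $\frac1N\int\log\|D\phi^N\|d\nu$ decreases to $J(\nu)$ along $N=2^i$. By Dini's theorem the convergence is uniform on the compact set $V_\sigma$.

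Hence there are $N$, $\delta>0$ and a continuous $g$ such that $\phi^N$ is $e^{g(x)}$-Lipschitz on $B(x,\delta)$ and $\nu(g)/N<J(\nu)+\varepsilon/2$ on $V_\sigma$. It follows that
$$\frac1N\int_0^tg(\phi^uq)du\le\Gamma(t)+\varepsilon t/2+C_\varepsilon .$$
Split $[0,t]$ into steps of length $N$, and average over the initial offset. As long as the two orbits remain $\delta$-close, this gives $d(\phi^ty,\phi^tq)\le C_\varepsilon' d(y,q)e^{\Gamma(t)+\varepsilon t/2}$. For $t\le r$ the right side is at most $e^{-\varepsilon r}<\delta$. ∎

Let $\varepsilon\to0$ slowly in (b) and use (4.1). We obtain a Borel function $r_q(s)$ with
$$\Gamma(r_q(s))=\kappa s+o(s),\tag{4.2}$$
such that an orbit leaving near $q$ after a stay of length $s$ remains $o(1)$-close to the orbit of $q$ for time $r_q(s)$, as $s\to\infty$. Following Benedicks and Carleson [BC], we call this time the *bound period*.

The next proposition says that a stay followed by its bound period can be repeated indefinitely.

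**Proposition 4.3.** For $\nu\in V_\sigma$, the measure $\beta=J(\nu)\delta_\sigma+\kappa\nu$ is a limit of regular invariant measures.

*Proof.* Fix $\varepsilon>0$. Take $r$ large along a sequence with $e_r(q)\to\nu$, and define $s$ by $\kappa s=\Gamma(r)+3\varepsilon r$. Let $D$ be any entrance disk. All estimates below are uniform in $D$.

Since $D$ is transverse to $W^s_{loc}(\sigma)$, its half-disk contains a point $x$ that leaves through the face of $q$ at time exactly $s$. Along orbit segments of length $s$ in the doubled box, cu-planes are close to $E^{cu}_\sigma$ for all but a time $o(s)$. So Lemma 2.1(b) applies with $K=e^{\kappa s+o(s)}$. It gives a cu-disk $D'\subset\phi^sD$ of radius $e^{-\Gamma(r)-4\varepsilon r}$, centred at $\phi^sx$, whose points spent the preceding time $s$ in the doubled box.

By (4.1), Lemma 4.2(b) applies to every point of $D'$. By Lemma 4.2(a) and (2.1), Lemma 3.1 then applies to $D'$ with
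$$T=r,\qquad w=e^{-\varepsilon r},\qquad \mathcal J=e^{\Gamma(r)-\varepsilon r}.$$
It gives a cu-disk of radius $ce^{-5\varepsilon r}$ in $\phi^{[r-1,r+1]}D'$. By Lemma 4.1, we reach a new entrance disk $D^+$ within a further time $C\varepsilon r$.

Thus each point of $D^+$ is the endpoint of an orbit segment that starts in $D$ and has length $s+r+O(\varepsilon r)$. Since $s/r=J(\nu)/\kappa+O(\varepsilon)$, the empirical measure of this segment is $O(\varepsilon)$-close to $\beta/\beta(M)$ in the Wasserstein metric.

Iterate $D\mapsto D^+$. We get arbitrarily long orbit segments made of such pieces. The pieces have bounded length and each passes near $q$, so together they avoid a neighbourhood of the singularities. A limit of the empirical measures of these long segments is invariant, regular, and $O(\varepsilon)$-close to $\beta/\beta(M)$. ∎

Since $J(\delta_\sigma)=\lambda-\kappa$, we also have
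$$J(\beta)=\lambda J(\nu)=\lambda\,\beta(\{\sigma\}).\tag{4.3}$$

## 5. Proof of Theorem B

For a finite invariant measure $\mu$, let $I_0(\mu)$ be the infimum of $\liminf I(\mu_n)$ over sequences of regular invariant measures $\mu_n\to\mu$. The functional $I_0$ is homogeneous and subadditive. Since $J$ is continuous and $h\ge0$,
$$I_0(\mu)\le J(\mu)\quad\text{if $\mu$ is a limit of regular measures.}\tag{5.1}$$
Apply this to the singularities of type (P). When every singularity is of type (P) or (S), we get
$$I_0(\mu)\le I(\mu)\quad\text{if $\mu$ charges no singularity of type (S).}\tag{5.2}$$
The definition of $\mathcal I$ gives, whenever $\mu_0+b\delta_\sigma$ is a probability measure,
$$\mathcal I(\mu_0+b\delta_\sigma)\le I_0(\mu_0)+bR(\delta_\sigma).\tag{5.3}$$

### 5.1 The inequality $\overline I\le\mathcal I$

Theorem A(2), (F2) and the lower semicontinuity of $\overline I$ give $\overline I\le I$ on regular measures. This proves the first assertion of Theorem B. It also gives $\overline I\le I_0$ on $\mathcal M$.

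By lower semicontinuity, it suffices to prove $\overline I\le R$ on measures charging at most one singularity. If that singularity is of type (P), use (5.2). It remains to treat
$$\mu=\frac{\mu_0+b\delta_\sigma}{1+b},$$
with $\sigma$ of type (S), $b>0$, and $\mu_0\in\mathcal M$ regular. The case $\mu=\delta_\sigma$ follows by letting $b\to\infty$. By (F2), we may take $\mu_0$ ergodic.

Let $Z$ be the set of points that are in $Q_\sigma$ at some time $t\le C\varepsilon T$ and then stay there for time at least $bT$. Let $D$ be a cu-disk of radius $e^{-\varepsilon T}$. Apply Lemma 4.1 to its half-disk, and then Lemma 2.1(b) with $K=e^{Lt}$. For some $t\le C\varepsilon T$, the set $\phi^tD$ contains a cu-disk in $Q_\sigma$ of radius $e^{-C\varepsilon T}$, centred on $W^s_{loc}(\sigma)$.

By (4.1), the points of this disk with exit time at least $bT$ have area at least $e^{-(\lambda_\sigma b+C\varepsilon)T}$. The same bound, with a larger $C$, holds for $Z\cap D$.

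Proposition 2.4 now gives a set of volume at least $e^{-(I(\mu_0)+\lambda_\sigma b+C\varepsilon)T}$. On this set $e_{(1+b)T}$ is as close to $\mu$ as we wish, provided $G$ and $\varepsilon$ are small and $T$ is large. Hence $\overline I(\mu)\le(I(\mu_0)+\lambda_\sigma b)/(1+b)=R(\mu)$.

### 5.2 The inequality $\underline I\ge\mathcal I$

Fix $\mu$ with $\underline I(\mu)<\infty$, so that $\mu\in\mathcal M$. Choose the boxes $Q_\sigma$ of the type (S) singularities, and a time mesh $\tau>0$, to be small compared with $\delta_0$.

**Step 1: blocks.** Fix $n$. A *block* of an orbit begins at the first time, not before the end of the previous block, at which the orbit is in some $Q_\sigma$ with exit time $s\ge n$. The block consists of this stay and, if $s<\infty$, the bound period that follows. Thus $[0,T]$ is divided into complete blocks, at most one *terminal* block truncated at $T$, and *free* times.

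At free times the orbit avoids an open ball $O_{\sigma,n}$ about each $\sigma$ of type (S). We take its radius less than $1/n$. Choose neighbourhoods $G_n$ shrinking to $\mu$ such that
$$\nu(O_{\sigma,n})>\mu(\{\sigma\})-1/n\qquad(\nu\in G_n).\tag{5.4}$$
By the definition of $\underline I$ and Fubini, there are $T_n\ge n$ and cu-disks $D_n$ with
$$\mathrm{Leb}_{D_n}\{e_{T_n}\in G_n\}\ge e^{-T_n(\underline I(\mu)+o(1))}.\tag{5.5}$$

For each block, record its singularity and its exit face, if any. Record also its starting, exit and ending times, truncated at $T_n$ and rounded to multiples of $\tau$. There are at most $T_n/n+1$ blocks, hence only $e^{o(T_n)}$ records. So the bound (5.5) persists for a subset $Y_n$ with a common record.

Fix $y_n\in Y_n$. Let $F_n$ be its set of free times, $K_n$ the union of its complete blocks, and $[t_n,T_n]$ its terminal block. Put $t_n=T_n$ if there is no terminal block.

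**Step 2: limit measures.** A block with stay $s$ and bound time $r$ contributes $s\delta_\sigma+r\,e_r(q)$ to $T_ne_{T_n}$. The errors over all blocks add up to $o(T_n)$. So, along a subsequence and uniformly in $y\in Y_n$, the measures $\frac1{T_n}\int\delta_{\phi^ty}dt$ over $F_n$, $K_n$ and $[t_n,T_n]$ converge. Call the limits $\mu_f$, $\mu_b$ and $\mu_t$. Their sum is $\mu$. They are invariant, because each of the three time sets has $o(T_n)$ components.

By (5.4), $\mu_f$ charges no singularity of type (S).

By (4.2), $\mu_b$ lies in the closed convex cone generated by the measures $\beta$ of Proposition 4.3, for the various $\sigma$. It is therefore a limit of regular measures.

Finally, $\mu_t=m\delta_\sigma+m'\nu$ for one $\sigma$ and some $\nu\in V_\sigma$, or else $\mu_t=0$ and we put $m=m'=0$. By (4.2), $m'J(\nu)\le\kappa_\sigma m$. So we can write $\mu_t=\mu'+b\delta_\sigma$, where $b\ge0$ and $\mu'$ is a multiple of a measure $\beta$. By (4.3),
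$$J(\mu')+b\lambda_\sigma=m\lambda_\sigma.\tag{5.6}$$

**Step 3: volume.** All orbits from $Y_n$ are $\delta_0$-close at times in $K_n$, since they have the same record. Apply Lemma 2.2 on $F_n$. It splits $Y_n$ into $e^{T_n(h(\mu_f)+o(1))}$ classes whose orbits are $\delta_0$-close on all of $[0,t_n]$.

By Lemma 2.1(a), the image of each class at time $t_n$ has bounded volume. If $m>0$, more is true. At time $t_n+\tau$ the image lies in $Q_\sigma$, in a Lipschitz graph uniformly transverse to $W^s_{loc}(\sigma)$. Its points have exit time at least $(m-o(1))T_n$. By (4.1), its area is at most $e^{-T_n(m\lambda_\sigma-o(1))}$.

By (2.1), the Jacobian up to time $t_n$ is $e^{T_n(J(\mu_f)+J(\mu_b)+o(1))}$. Summing over the classes and comparing with (5.5) gives
$$\underline I(\mu)\ge I(\mu_f)+J(\mu_b)+m\lambda_\sigma.\tag{5.7}$$
Using (5.6), (5.1), (5.2) and (5.3), we conclude that
$$\underline I(\mu)\ge I_0(\mu_f)+I_0(\mu_b)+I_0(\mu')+b\lambda_\sigma\ge\mathcal I(\mu).$$
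This proves the LDP.

### 5.3 The explicit formulas

In case (a), $I\le\underline I=\mathcal I\le I_0\le I$ on $\mathcal M$.

In case (b), call $\nu$ *admissible* if it satisfies the constraints in the maximum. An admissible $\nu$ gives a decomposition
$$\mu=\mu_0+\Big(\nu+\frac{J(\nu)}{\kappa_\sigma}\delta_\sigma\Big)+b\delta_\sigma,$$
with $\mu_0$ regular and $b\ge0$. By Proposition 4.3, (4.3), (5.1) and (5.3),
$$\mathcal I(\mu)\le I(\mu_0)+\lambda_\sigma\mu(\{\sigma\})=R(\mu)-R(\nu).$$
Conversely, the regular part $\nu$ of $\mu_b+\mu'$ in §5.2 is admissible, and for it the right side of (5.7) equals $R(\mu)-R(\nu)$. This proves the formula.

If $V_\sigma\subset\mathbb E$, then $R$ vanishes on $\widehat V$, because $\mathbb E$ is compact and convex. So $\mathcal I=R$. ∎

## 6. Proof of Theorem C

We use these features of the geometric model. The flow is linear in a cube about $\sigma$. Each orbit in $U\setminus W^s_{loc}(\sigma)$ reaches the cross-section $\Sigma$, spending a bounded time outside the cube on the way. The return map acts by $f_a$ on the first coordinate $x$. With the *depth* defined by $d(x)=\log^+(1/|x|)$, the return time is $d(x)+O(1)$. A first hit may have $|x|$ slightly larger than 1, which affects only constants.

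Since $f_a'>3/2$, (F3) gives (H). Every interval has an iterate containing 0, so $W^s(\sigma)$ meets the unstable manifold of every periodic orbit. In this section $K$ denotes constants depending only on the family.

Put $g(x)=g_a(x)=1-a|x|^\alpha$, so that $|g^n(x)|=|f_a^n(x)|$. Both separatrices are described by the sequence $c_n=c_n(a)=g_a^n(0)$. Let $S_p=\sum_{i=1}^pd(c_i)$.

**Transversality.** Put $m=a\alpha>3/2$. Differentiating in $a$ gives
$$c_{n+1}'=g'(c_n)\,(c_n'+c_n/m).$$
Thus $c_2'=-1$ and $|c_3'|\ge m+a-1>2$. For $n\ge3$, the quotient $c_n'/\prod_{i=3}^{n-1}g'(c_i)$ differs from $c_3'$ by at most $\sum_{i\ge1}m^{-i}<2$. Hence, wherever $c_1,\dots,c_{n-1}\neq0$,
$$|c_n'|\asymp|(g^{n-1})'(c_1)|=m^{n-1}e^{(1-\alpha)S_{n-1}}\qquad(n\ge2).\tag{6.1}$$
By induction, the parameters with prescribed signs of $c_1,\dots,c_{n-1}$ form an interval on which $c_n$ is strictly monotone. Since $|c_n|\le1$, in each such interval
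$$\mathrm{Leb}\{a:|c_n'|\ge u\}\le2/u.\tag{6.2}$$
By (6.1), the parameters for which some $c_n$ ($n\ge1$) vanishes form a countable dense set.

### 6.1 Almost every parameter

Discard this countable set. Fix a point $q$ in the cube on either separatrix. Let $a_0\in A$, and let $\nu$ be an invariant measure on the attractor of $X_{a_0}$ with $I_{a_0}(\nu)>3\varepsilon>0$. Consider the parameters $a$ near $a_0$ for which the empirical measure $e_T^a(q)$ lies in a small neighbourhood of $\nu$.

Lemma 2.2 splits these parameters into at most $e^{T(h(\nu)+\varepsilon)}$ classes whose orbits are close on $[0,T]$. Orbits in one class leave the cube on the same sides in the same order, except possibly at the last passage. Let $n$ be the index of the first hit of $\Sigma$ after time $T$. Then each class allows only boundedly many choices of $n$ and of the signs of $c_1,\dots,c_{n-1}$.

By (6.1), $|c_n'|$ is comparable to the Jacobian along $E^{cu}$ up to that hit. Since $E^{cu}$ varies continuously with $a$, we get $|c_n'|\ge e^{T(J(\nu)-\varepsilon)}$ for small enough neighbourhoods and large $T$. By (6.2), the parameters under consideration have measure at most $Ke^{-\varepsilon T}$.

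Countably many such product neighbourhoods cover all pairs $(a_0,\nu)$ with $0<I_{a_0}(\nu)<\infty$. The Borel–Cantelli lemma along integer $T$ shows that $V_\sigma\subset\mathbb E$ for almost every $a$. Then $\sigma$ is of type (S), and Theorem B(b) gives part 1.

### 6.2 A residual set

This follows the idea of [STW]. The set of $a$ having a periodic measure within $1/l$ of $\delta_\sigma$ is open. By Baire's theorem and Theorem B(a), it suffices to show that it is dense for each $l$.

Let $c_n(a_0)=0$, with $n\ge1$ minimal and $a_0\in\operatorname{int}A$. For small $\eta>0$ we have $|g_{a_0}^n(\eta)|\ge\eta^\alpha>\eta$. Also, $c_n$ takes both signs near $a_0$. So for suitable $a$ arbitrarily close to $a_0$, the function $g_a^n(x)-x$ has a zero in $(0,\eta)$.

Since $f_a$ is odd, this zero gives a periodic orbit with at most $2n$ returns and with period at least $\log(1/\eta)-K$. Its measure tends to $\delta_\sigma$ as $\eta\to0$. This proves part 2.

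### 6.3 Failure for a dense set

We make the separatrices return exponentially close to $\sigma$ at sparse times. At those time scales, an orbit can gain a second long stay near $\sigma$ at no cost in volume. We choose the sign of the return so that this gain cannot be repeated at longer time scales.

**Lemma 6.1.** Let $\Theta$ be large, $\omega\subset A$ an interval, and $B\ge1+|\log|\omega||$. There are arbitrarily large $n$ and compact intervals $\omega'\subset\omega$ with $|\omega'|\ge e^{-2\Theta n}$ on which
$$S_p\le K(p+B)\ \ (p<n),\qquad d(c_n)\in[\Theta n,\Theta n+1],\qquad c_n\cdot(g^{n-1})'(c_1)<0.$$
The constant $K$ does not depend on $\Theta$, $\omega$ or $B$.

*Proof.* By (6.1) and (6.2), $\mathrm{Leb}\{S_p\ge u\}\le K2^pe^{-(1-\alpha)u}$. Summing over $p$, we find $a^*\in\operatorname{int}\omega$ with $S_p(a^*)\le K_1(p+B)$ for all $p$, where $K_1$ is a large constant.

Take $N\ge B$ large. Let $\omega_N$ be the interval of length $e^{-K_2N}$ centred at $a^*$. If the constant $K_2$ is large, induction on $i$ using (6.1) gives $|c_i-c_i(a^*)|\le|c_i(a^*)|/2$ on $\omega_N$ for $i\le N$. So $S_p\le(K_1+1)(p+B)$ on $\omega_N$ for $p\le N$.

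For $i\ge N$ put $L_i=c_i(\omega_i)$, and let $tL_i$ denote the concentric interval of length $t|L_i|$. If $0\in0.9L_i$, stop and set $n=i$. Otherwise let $\omega_{i+1}\subset\omega_i$ be the preimage of $0.8L_i$.

On $\omega_{i+1}$, the quantity $|c_i|$ varies by a factor of at most 17, so $d(c_i)$ varies by at most 3. Since $N$ is large, $|c_{i+1}'|\ge1.4\,e^{(1-\alpha)d(c_i)}|c_i'|$. Therefore
$$|L_{i+1}|\ge1.1\exp\Big((1-\alpha)\min_{\omega_{i+1}}d(c_i)\Big)|L_i| .$$
As $|L_N|\ge e^{-KN}$ and $|L_i|\le2$, the process stops. The same inequality gives $S_p\le KN+3p$ on $\omega_n$ for $N\le p<n$.

On $\omega_n$ the sign of $(g^{n-1})'(c_1)$ is constant and $|c_n'|\le e^{Kn}$. Moreover, $L_n\supset[-e^{-Kn},e^{-Kn}]$. Take for $\omega'$ the preimage of $\pm[e^{-\Theta n-1},e^{-\Theta n}]$, with the required sign. ∎

Start from any interval $\omega$, and put $B_0=1+|\log|\omega||$. Fix an integer $\Theta$, large in terms of $B_0$ and the constants $K$. Apply the lemma repeatedly, and put $B_j=\Theta n_j$ for $j\geq1$. We obtain $a\in\omega$ and integers $n_{j+1}>B_j$ such that
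$$S_p\le K(p+B_j)\qquad(p<n_{j+1},\ j\ge0),\tag{6.3}$$
and such that the last two conclusions of the lemma hold at every $n_j$. We show that the LDP fails for this $a$. Write $x_i=g^i(x)$.

**Following the separatrix.** There is a constant $K_*\ge2/\alpha$, independent of $\Theta$, with the following property. If $p<n_{j+1}$ and $d(x)\ge K_*\max(p,B_j)$, then
$$\begin{gathered}|x_i-c_i|\le\tfrac12|c_i|\quad(1\le i\le p),\qquad \sum_{i=1}^pd(x_i)\le K_*\max(p,B_j),\\ |x|^\alpha\le|x_{p+1}-c_{p+1}|\le|x|^{\alpha/2}.\end{gathered}\tag{6.4}$$
Indeed, as long as the first inequality holds up to index $i$, the mean value theorem gives $|x|^\alpha\le|x_{i+1}-c_{i+1}|\le2\cdot4^ie^{S_i}|x|^\alpha$. By (6.3), the upper bound is at most $|x|^{\alpha/2}\le e^{-S_p}/2$ if $K_*$ is large. This closes the induction, and the sum of depths is at most $S_p+p$.

**Segments of small mean depth.** To each $x\neq0$, with $d=d(x)$, we assign an initial segment of its orbit.

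- If $d<K_*B_0$, take the single point $x$.
- If $K_*B_j\le d<K_*n_{j+1}$, take $x_0,\dots,x_p$ with $p=\lfloor d/K_*\rfloor$. By (6.4), the total depth is at most $2d$ and the mean depth is at most $2K_*$.
- If $K_*n_j\le d<K_*B_j$ with $j\ge1$, put $n=n_j$ and apply (6.4) with $p=n-1$ and index $j-1$. The points $x_0,\dots,x_{n-1}$ have total depth at most $2d$. Since $x_1<c_1$, the sign condition shows that $x_n-c_n$ has the sign of $c_n$. Thus $|x_n|=|c_n|+|x_n-c_n|$, which gives
$$d/(2K_*)\le d(x_n)\le\alpha d.$$
Repeat until the depth falls below $K_*n$, say after $l$ rounds. The segment has length $ln$ and total depth at most $2d/(1-\alpha)$. Also $d\le K_*n\min((2K_*)^l,\Theta)$. So the mean depth is at most $K\min((2K_*)^l,\Theta)/l\le K\Theta/\log\Theta$.

In all three cases the total depth is at most $2d/(1-\alpha)$. The mean depth is at most $H=K\Theta/\log\Theta$, for a suitable constant $K$. We take $\Theta$ so large that $H$ exceeds the other constants and $16H<\Theta$.

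Now let $N=B_j$ with $j\ge1$. Cut any orbit $x_0,\dots,x_{N-1}$ into consecutive segments of these kinds. Suppose the last one, possibly truncated, starts at $x_t$. The earlier segments have total depth at most $HN$. If $d(x_t)<K_*N$, the last segment has total depth at most $KN$. Otherwise (6.4), with $p=N$, bounds the sum of the depths after $x_t$ by $K_*N$. In both cases
$$\sum_{i<N}d(x_i)\le\max_{i<N}d(x_i)+(H+K)N.\tag{6.5}$$

**Two time scales.** Choose a smooth $\psi\ge0$, supported in a flow box around $\Sigma$, such that $\int_0^T\psi(\phi^tz)dt$ equals the number of hits of $\Sigma$ up to an error $O(1)$. Write $\psi_T$ for its time average.

First let $T=\Theta^2n_j$. Consider the points of $\Sigma$ with $d(x)\ge T-\Theta n_j$. By (6.4) with $p=n_j$, they satisfy $d(x_{n_j})\ge\Theta n_j-1$. So they make at most $n_j+O(1)$ hits by time $T$. Thickening this set along the flow gives
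$$\limsup_{T\to\infty}\tfrac1T\log\mathrm{Leb}\{z\in U:\psi_T(z)\le2\Theta^{-2}\}\ge-1+1/\Theta.\tag{6.6}$$

Next let $N=B_j$ and $T=\Theta^2N/4$, with $j$ large. Suppose $z\in U\setminus W^s(\sigma)$ has $\psi_T(z)<3\Theta^{-2}$. Then it makes fewer than $N$ hits by time $T$. Let $s$ be its first hitting time, and let $x_1,x_2,\dots$ be the absolute values of the first coordinates of its hits. By (6.5),
$$T\le s+\max_{i\le N}d(x_i)+2HN.$$
The linear flow in the cube gives $|x_1-c_1|\le Ke^{-\alpha s}$. So for a large constant $K_3$, if $s\ge K_3N$ then the proof of (6.4) gives $\max_{i\le N}d(x_i)\le K_*N$. Hence one of the following holds.

- $s\ge T-3HN$. These points have volume at most $Ke^{-T+3HN}$.
- $s\le K_3N$, and $d(x_i)\ge T-3HN$ for some $i\le N$. Since $g^{i-1}$ has at most $2^N$ branches, none contracting, $x_1$ lies in a set of length at most $N2^{N+1}e^{-T+3HN}$. The points that reach the corresponding part of $\Sigma$ within time $K_3N$ have volume at most $e^{KN}$ times this length.

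The total volume is at most $e^{-T+4HN}$. Therefore
$$\liminf_{T\to\infty}\tfrac1T\log\mathrm{Leb}\{z\in U:\psi_T(z)<3\Theta^{-2}\}\le-1+16H/\Theta^2<-1+1/\Theta.\tag{6.7}$$

The closed half-line in (6.6) is contained in the open half-line in (6.7). An LDP for $\psi_T$, with any rate function, would force the left side of (6.6) to be at most the left side of (6.7). This is false, so there is no LDP for $\psi_T$, and hence none for $e_T$. Since $\omega$ was arbitrary, part 3 follows. ∎
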